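# A short proof of the class version of the Hodge index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Goresky–MacPherson $L$-class of a compact pure-dimensional complex algebraic variety equals its intersection cohomology Hirzebruch class at $y=1$, and of the corresponding identity for Hodge modules. Aligholi, Maxim and Schürmann established this for several families of varieties, and Tan recently proved it in general. We show by specialization that the difference of the two classes is unchanged by a quadratic twist. A suitable twist removes all boundary terms, and what remains is a case of the $G$-signature theorem.

**Contents.** 1. Introduction. 2. Characteristic classes of Hodge modules. 3. Specialization and finite covers. 4. An Atiyah–Meyer type formula in the normal crossing case. 5. Proof of the main theorem.

## 1. Introduction

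For a complex projective manifold $X$, the Hodge index theorem identifies the signature with the Hirzebruch genus at $y=1$, see [H]. When $X$ is singular, both numbers can be defined through intersection cohomology. They are then the degrees of two homology classes, the $L$-class $L_*(X)$ of [GM] and the class $IT_{1*}(X)$ of [BSY]. The following statement was conjectured in [BSY, Remark 5.4].

**Theorem 1.1.** *Every compact pure-dimensional complex algebraic variety $X$ satisfies*
$$L_*(X)=IT_{1*}(X).$$

Rational homology manifolds were treated in [FP, FPS], and Schubert varieties in Grassmannians in [BSW]. Aligholi, Maxim and Schürmann [AMS] proved the equality whenever the class of the intersection Hodge module is a combination of motivic classes with coefficients in Hodge structures. This covers compact toric varieties, (matroid) Schubert varieties, Richardson and intersection varieties, and projective simply connected spherical varieties. They also settled surfaces and threefolds. The general case is due to Tan [T], as is the following stronger result.

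Let $M$ be a pure Hodge module of weight $w$, with real perverse sheaf $K$ and polarization $S$. Put
$$L^H_*(M):=\epsilon(w)\,L_*(K,S),\qquad \epsilon(w):=(-1)^{w(w+1)/2}.$$

**Theorem 1.2.** *Every polarized pure Hodge module $M$ on a compact complex algebraic variety satisfies*
$$L^H_*(M)=MHT_{1*}(M).$$

In the notation of [FPS, AMS], the left side is by definition $(L_*\circ\mathrm{Pol})[M]$. Since pure modules generate the Grothendieck group, Theorem 1.2 says that every class in $K_0(\mathrm{MHM}(X))$ has property (H) of [AMS]. In particular it contains all the cases obtained there.

Our aim is a short proof of Theorem 1.2, by induction on the dimension of the support. For a variation of Hodge structure $\mathbb V$ on a dense open subset of $X$, let $\delta_X(\mathbb V)$ be the difference of the two sides for $M=IC^H_X(\mathbb V)$. We choose a smooth projective $Y$ and a generically finite map $\pi:Y\to X$ such that $\pi^*\mathbb V$ is unipotent along a normal crossing divisor. We also choose a rank one local system $\mathbb L$ with monodromy $-1$ around every component of this divisor. The induction step is then the chain
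$$
\begin{aligned}
\deg\pi\cdot\delta_X(\mathbb V)&=\pi_*\,\delta_Y(\pi^*\mathbb V\otimes\mathbb L)\\
&=\pi_*\big(ch_{(2)}(E)\cap\delta_Y(\mathbb L)\big)\\
&=\pi_*\big(ch_{(2)}(E)\cap\delta_Y(\mathbb Q)\big)=0,
\end{aligned}\tag{1}
$$
where $E$ is the alternating sum of the extended Hodge bundles. The first and third equalities come from deforming a finite cover to a trivial one. The second is an index formula, and the last is Hirzebruch's signature theorem.

**Remark 1.3 (Comparison with earlier proofs).** The proof in [T] takes about eighty pages. It computes the boundary contributions to both classes, using residue images on root stacks, glued Rees deformations and a comparison of $L$-theory with $K$-theory, and it treats odd and even weights separately. After twisting by $\mathbb L$ there are no boundary contributions, and these steps disappear.

The arguments of [AMS] rest on the functoriality of $\mathrm{Pol}$, which [FPS] derives from the relative hard Lefschetz theorem and Hodge–Riemann relations. We do not appeal to these results, to cobordism groups, to weak factorization, or to the geometry of particular varieties. Our inputs from Saito's theory are listed in Section 2. The other substantial inputs are the nilpotent orbit theorem and the Atiyah–Singer theorem.

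**Remark 1.4 (Sources of the ideas).** Induction on supports, equivariant signatures on a smooth branched cover, and truncation of logarithmic heights (our Lemma 4.3) all occur in [T]. The signature operator of an indefinite flat bundle is classical, see [Me]. Davis and Vilonen [DV] compare Hodge filtrations with signatures by deforming a rank one twist, in the setting of representation theory, and this suggested Section 3. The new ingredients are Proposition 3.3 and its use in reducing the theorem to the perturbation argument of Section 4.3.

Section 2 fixes conventions and states the results we quote. Section 3 proves the invariance under twisting, Section 4 proves the index formula, and Section 5 assembles (1).

## 2. Characteristic classes of Hodge modules

We write $H_*(X)$ for even-degree Borel–Moore homology with rational coefficients. Tate twists are omitted from pairings.

### 2.1. Polarized Hodge modules

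A *variation* means a polarized variation of $\mathbb Q$-Hodge structure $(\mathbb V,S_{\mathbb V})$ on a smooth variety, with quasi-unipotent local monodromy at infinity. As in [Sa1], the form $S_{\mathbb V}(\cdot,C\,\cdot)$ is positive definite, where $C$ is the Weil operator. In weight $v$, the flat Hermitian form
$$Q(a,b):=i^{v}S_{\mathbb V}(a,\bar b)$$
is therefore definite of sign $(-1)^p$ on the $(p,v-p)$-component.

We use two basic facts about polarized Hodge modules.

**(S1)** [Sa1, §§5.1–5.2], [Sa2, Theorem 3.21]. Let $X$ be irreducible of dimension $n$. A variation $\mathbb V$ of weight $v$ on a dense open subset extends to a pure Hodge module $IC^H_X(\mathbb V)$ of weight $v+n$. It is polarized by the unique extension of $(-1)^{n(n-1)/2}S_{\mathbb V}$. Every polarized pure Hodge module is an orthogonal sum of such modules on irreducible closed subvarieties.

**(S2)** [Sa1, 5.1.6 and 5.2.10]. Let $M$ be polarized of weight $w+1$, with strict support $X\times\mathbb C$. Let $\psi_aM$ be its perverse nearby cycles along $X\times\{a\}$, and let $N$ be the logarithm of the unipotent part of the monodromy. The weight filtration $W$ is the monodromy filtration of $N$ centered at $w$. The induced pairing $S_a$ is perfect, and $N$ is skew-adjoint for it. The pairing $S_a(\cdot,N^i\cdot)$ polarizes the primitive part
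$$M_{a,i}:=\ker\big(N^{i+1}\mid \mathrm{Gr}^W_{w+i}\psi_aM\big).$$
This last property is part of Saito's definition of a polarization.

### 2.2. Hirzebruch classes

The transformation $MHT_{1*}:K_0(\mathrm{MHM}(X))\to H_*(X)$ is obtained by applying the Todd class transformation to
$$\mathrm{DR}_1[M]=\sum_p(-1)^p[\mathrm{Gr}^F_{-p}\mathrm{DR}(M)]$$
and multiplying by $2^{-k}$ in degree $2k$. For $X$ of pure dimension $n$, one has $IT_{1*}(X)=(-1)^nMHT_{1*}(IC_X^H)$. Tensoring $\mathrm{DR}_1[M]$ with a vector bundle $E$ has the effect of capping with
$$ch_{(2)}(E):=\sum_k2^kch_k(E).$$

We need the following properties.

**(T1)** [BSY, Sc1]. $MHT_{1*}$ commutes with proper pushforward and changes sign under a Tate twist. For $Y$ smooth, $IT_{1*}(Y)=L^*(TY)\cap[Y]$.

**(T2)** [Sc2, Corollary 1.1], see also [MSS]. For $M$ on $X\times\mathbb C$, one has $MHT_{1*}(\psi_aM)=-i_a^!MHT_{1*}(M)$, where $i_a^!$ is the Gysin map of $X\times\{a\}$. This class is independent of $a$, because $i_a^!$ is the inverse of the Künneth isomorphism.

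**(T3)** [Sa2, §3.11], [Sc1, §5.1]. Let $D$ be a simple normal crossing divisor in a smooth $n$-dimensional variety $Y$, with complement $j:Y\setminus D\to Y$. Let $\mathbb V$ be a variation on $Y\setminus D$, and let $\overline{\mathcal V}$ be its Deligne extension with residue eigenvalues in $[0,1)$. Then
$$\mathrm{DR}_1\big[j_*\mathbb V^H[n]\big]=(-1)^n\sum_{p,q}(-1)^p\big[\mathrm{Gr}_F^p\overline{\mathcal V}\otimes\Omega^q_Y(\log D)\big].$$

### 2.3. $L$-classes

Let $X$ be compact and Whitney stratified. A *slice* of codimension $2k$ is a fiber $Z$ of a smooth map
$$f:X\times S^{2r}\to S^{2k+2r}$$
over a value that is regular on every stratum. Pulling back the orientation class of the target and integrating over $S^{2r}$ gives a class $\alpha_Z\in H^{2k}(X;\mathbb Q)$. By Serre's theorem, these classes span $H^{2k}(X;\mathbb Q)$. By Sard's theorem, $Z$ can be made transverse to any finite set of stratifications without changing $\alpha_Z$. We omit pullbacks to $Z$ from the notation.

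Let $K$ be a real constructible complex with a perfect symmetric or skew-symmetric pairing $S:K\otimes K\to\mathbf D_X$ into the dualizing complex. On a transverse slice, $\mathbf D_X$ pulls back to $\mathbf D_Z[2k]$, and pullback shifted by $-k$ commutes with duality. The cup product therefore gives a nondegenerate form on $H_Z(K):=H^{-k}(Z;K)$. The $L$-class is defined by
$$\langle\alpha_Z,L_*(K,S)\rangle=\sigma\big(H_Z(K)\big),\tag{2}$$
where a skew-symmetric form has signature zero. This is the construction of [CS], with the sign conventions of [FPS2, §3] and [AMS, §3.3].

**Lemma 2.1.** *The class $L_*$ is additive on orthogonal sums and commutes with pushforward along morphisms of compact varieties. If $K$ is perverse and $A\subset K$ is an isotropic perverse subsheaf, then $L_*(K)=L_*(A^\perp/A)$.*

*Proof.* Additivity is clear. Pushforward follows from proper base change, since the preimage of a generic slice is a slice.

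For the last claim, give $K\oplus A^\perp/A$ the difference of the two pairings. In the exact sequence
$$0\to A^\perp\to K\oplus A^\perp/A\to K/A\to0,$$
the surjection is the dual of the injection. Hence the image of $H_Z(A^\perp)$ in $H_Z(K\oplus A^\perp/A)$ is its own orthogonal complement, and the signature vanishes. ∎

We now make (2) explicit for $IC_X^H(\mathbb V)$, with $X$ of pure dimension $n$. Put $m=n-k$. Let $\sigma(Z;\mathbb V)$ be the signature of the Hermitian form $i^{m^2}\int_ZQ(a\wedge b)$ on $IH^m(Z;\mathbb V_{\mathbb C})$. Then
$$\big\langle\alpha_Z,L^H_*(IC_X^H(\mathbb V))\big\rangle=(-1)^n\sigma(Z;\mathbb V).\tag{3}$$
Indeed, by (S1) and the Koszul rule, the form in (2) is $(-1)^{n(n-1)/2+nm}\int_Z S_{\mathbb V}(a\wedge b)$. If $m+v$ is odd, this real form is skew-symmetric and both sides of (3) vanish. If $m+v$ is even, then
$$\epsilon(v+n)(-1)^{n(n-1)/2+nm}=(-1)^n\epsilon(v)=(-1)^n\,i^{m^2+v},$$
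which gives (3).

For $\mathbb V=\mathbb Q$, formula (3) reads $L^H_*(IC^H_X)=(-1)^nL_*(X)$. So Theorem 1.2 implies Theorem 1.1.

**Definition 2.2.** The *defect* of a polarized pure Hodge module $M$ is
$$\Delta(M):=L_*^H(M)-MHT_{1*}(M).$$
We write $\delta_X(\mathbb V):=\Delta(IC^H_X(\mathbb V))$.

The class $\delta_X(\mathbb V)$ is additive on orthogonal sums. It does not change if we shrink the domain of $\mathbb V$ or rescale its polarization by a positive number.

**Example 2.3.** On a point the defect vanishes, since $\sigma(Q)=\sum_p(-1)^p\dim\mathrm{Gr}_F^p$. For $Y$ smooth and compact, $\delta_Y(\mathbb Q)=0$ by (T1) and Hirzebruch's signature theorem applied to the slices.

## 3. Specialization and finite covers

In this section $X$ is compact and irreducible of dimension $n$. In the two lemmas, $M$ is as in (S2) and $K$ is its real perverse sheaf.

**Lemma 3.1.** *The class $L_*(\psi_aK,S_a)\in H_*(X)$ is independent of $a\in\mathbb C$.*

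*Proof.* Fix $a$. Choose an algebraic Whitney stratification of $X\times\mathbb C$ adapted to $K$, in which $X\times\{a\}$ is a union of strata and which satisfies Thom's condition for the projection to $\mathbb C$ [Hi]. Let $Z=f^{-1}(s)$ be a slice transverse to the strata of $X\times\{a\}$.

By Thom's condition and compactness, there are a ball $B\ni s$ and a disc $B'\ni a$ such that $f\times\mathrm{id}_{\mathbb C}$ is a proper stratified submersion over $B\times(B'\setminus\{a\})$. In particular, $Z$ is transverse to the strata of $X\times\{b\}$ for all $b\in B'$. By Thom's isotopy lemma, $R(f\times\mathrm{id})_*K$ is locally constant on $B\times(B'\setminus\{a\})$. Nearby cycles commute with proper pushforward, so for $b\in B'\setminus\{a\}$ we obtain
$$H^*(Z;\psi_aK)\cong \mathcal H^*\big(R(f\times\mathrm{id})_*K[-1]\big)_{(s,b)}\cong H^*(Z;\psi_bK).$$

This isomorphism is natural in $K$ and respects cup products. For the dualizing complex of $X\times\mathbb C$, which is the pullback of $\mathbf D_X[2]$, it is the identity. Hence it is an isometry. Finitely many $\alpha_Z$ span the even cohomology of $X$, so by (2) the class is locally constant in $a$. ∎

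**Lemma 3.2.** *The sum $\sum_{j\ge0}\Delta(M_{a,2j})$ is independent of $a$.*

*Proof.* The Lefschetz decomposition for $N$ reads
$$\mathrm{Gr}^W\psi_aM\cong\bigoplus_{i\ge0}\ \bigoplus_{l=0}^iM_{a,i}(l).$$
Since a Tate twist changes the sign of $MHT_{1*}$, we get
$$MHT_{1*}(\psi_aM)=\sum_jMHT_{1*}(M_{a,2j}).$$

On the other hand, $W_{w-1}$ is isotropic with orthogonal complement $W_w$. The quotient $\mathrm{Gr}^W_w$ is the orthogonal sum of the $N^jM_{a,2j}$. The pairing on the $j$-th summand is
$$S_a(N^j\cdot,N^j\cdot)=(-1)^jS_a(\cdot,N^{2j}\cdot).$$
As $\epsilon(w+2j)=(-1)^j\epsilon(w)$, Lemma 2.1 gives
$$\epsilon(w)L_*(\psi_aK,S_a)=\sum_jL_*^H(M_{a,2j}).$$
Now subtract, and apply (T2) and Lemma 3.1. ∎

The next result is the key step.

**Proposition 3.3.** *Assume Theorem 1.2 for supports of dimension less than $n$. Let $\mathbb V$ be a variation on a dense open set $U\subset X$, and let $g:U'\to U$ be finite étale of degree $e$. Let $\mathbb L$ be a rank one local system on $U'$ with monodromy in $\{\pm1\}$, regarded as a variation of type $(0,0)$. Then*
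$$\delta_X(\mathbb V\otimes g_*\mathbb L)=e\cdot\delta_X(\mathbb V).$$

*Proof.* Suppose first that $\mathbb L=\mathbb Q$. After shrinking $U$, the primitive element theorem presents $U'$ as the zero set in $U\times\mathbb C$ of a monic polynomial $\Phi_0\in\mathcal O(U)[T]$ of degree $e$. Put
$$\Phi_t=(1-t)\,\Phi_0+t\,(T-1)(T-2)\cdots(T-e).$$
The discriminant of $\Phi_t$ is nonzero on an open subset of $U\times\mathbb C$ containing $U\times\{0,1\}$. On this subset the roots of $\Phi_t$ define a permutation local system $\mathbb P$. Its restriction $\mathbb P_0$ to $t=0$ is $g_*\mathbb Q$, and its restriction $\mathbb P_1$ to $t=1$ is $\mathbb Q^e$.

Take $M=IC^H_{X\times\mathbb C}(\mathbb V\otimes\mathbb P)$ and $a\in\{0,1\}$. The module $M$ is smooth near $U\times\{a\}$, so $N=0$ over $U$. Hence $M_{a,i}$ is supported in $X\setminus U$ for $i>0$. By (S1), $M_{a,0}$ is the orthogonal sum of $IC^H_X(\mathbb V\otimes\mathbb P_a)$ and a module supported in $X\setminus U$. The pairing on the first summand is the given one up to sign, and the sign is $+$ because both are polarizations.

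By assumption, modules supported in $X\setminus U$ have no defect. So Lemma 3.2 gives
$$\delta_X(\mathbb V\otimes g_*\mathbb Q)=\delta_X(\mathbb V\otimes\mathbb Q^e)=e\cdot\delta_X(\mathbb V).$$

A general $\mathbb L$ defines a double cover of $U'$. Its composite $g'$ with $g$ has degree $2e$, and $g'_*\mathbb Q$ is the orthogonal sum of $g_*\mathbb Q$ and $g_*\mathbb L$. Apply the first case to $g'$ and to $g$, and subtract. ∎

## 4. An Atiyah–Meyer type formula in the normal crossing case

Let $Y$ be smooth, connected and projective of dimension $n$, and let $D=\bigcup D_j$ be a simple normal crossing divisor.

### 4.1. Branched covers and the quadratic twist

We recall Kawamata's construction [K, Theorem 17], keeping track of one character.

**Lemma 4.1.** *Let $d$ be a positive even integer. After enlarging $D$ to another simple normal crossing divisor, there is a finite Galois cover $\kappa:\widetilde Y\to Y$, with abelian group $G$ and with $\widetilde Y$ smooth, such that:*

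*(a) where $D=\{t_1\cdots t_l=0\}$ in local coordinates, $\kappa$ is locally given by $t_j=\zeta_j^d$ for $j\le l$, the other coordinates being unchanged;*

*(b) some character $\omega:G\to\{\pm1\}$ takes the value $-1$ on all the rotations $g_j:\zeta_j\mapsto e^{2\pi i/d}\zeta_j$.*

*Proof.* Choose a divisor $A$ such that every $dA-D_j$ is very ample. Choose an odd integer $\ell>n$ and general members $H_{j1},\dots,H_{j\ell}\in|dA-D_j|$, and add them to $D$. Let $\widetilde Y$ be the normalized fiber product of the $d$-fold cyclic covers branched along the divisors $D_j+H_{jk}$.

The group $G$ is the free $\mathbb Z/d$-module on generators $e_{jk}$. A loop around $H_{jk}$ maps to $e_{jk}$, and a loop around $D_j$ maps to $\sum_ke_{jk}$. Since $\ell>n$, no point lies on all of $H_{j1},\dots,H_{j\ell}$. So the loops around the components through any given point map to part of a basis of $G$, which proves (a). Since $\ell$ is odd, the character with $\omega(e_{jk})=-1$ satisfies (b). ∎

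For the rest of this section we fix such a cover with $d=4$. Let $\mathbb L$ be the local system on $Y\setminus D$ defined by $\omega$. Let $\mathbb V$ be a variation on $Y\setminus D$ with unipotent local monodromy, let $(\mathcal V,\nabla)$ be its flat bundle, and put
$$E:=\sum_p(-1)^p[\mathrm{Gr}^p_F\overline{\mathcal V}]\in K^0(Y).$$
The monodromy of $\mathbb V\otimes\mathbb L$ around each $D_j$ has $-1$ as its only eigenvalue. Hence its cohomology on punctured polydiscs along $D$ vanishes, and
$$IC^H_Y(\mathbb V\otimes\mathbb L)=j_!(\mathbb V\otimes\mathbb L)^H[n]=j_*(\mathbb V\otimes\mathbb L)^H[n].\tag{4}$$

**Proposition 4.2.** *For both $c_*=MHT_{1*}$ and $c_*=L_*^H$, one has*
$$c_*\big(IC_Y^H(\mathbb V\otimes\mathbb L)\big)=ch_{(2)}(E)\cap c_*\big(IC_Y^H(\mathbb L)\big).$$

For $MHT_{1*}$ this follows from (4) and (T3). Indeed, $\overline{\mathcal V}$ has nilpotent residues, so the filtered Deligne extension of $\mathbb V\otimes\mathbb L$ is the tensor product of those of $\mathbb V$ and $\mathbb L$. The statement for $L^H_*$ requires one more lemma.

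### 4.2. Extending the Hodge decomposition

Cover $Y$ by finitely many coordinate polydiscs, each relatively compact in a larger one where $D=\{t_1\cdots t_l=0\}$. Write $t_j=e^{2\pi iz_j}$ and $z_j=x_j+iy_j$ for $j\le l$. Let $N_j$ be the logarithms of the monodromies, with signs chosen so that $\overline{\mathcal V}$ is framed by the sections $e^{z\cdot N}\xi$, for $\xi$ multivalued and flat. Suppressing the remaining coordinates, write $F(z)$ for the period map, so that $F(z+e_j)=e^{N_j}F(z)$.

We use two classical results [Sd, (3.17) and (4.12)].

* The Hodge norms at two points at Poincaré distance $s$ differ by a factor at most $e^{O(s)}$. This is the distance-decreasing property of period maps.
* $F(z)=e^{z\cdot N}\Psi(t)$, where $\Psi$ is a holomorphic map from the whole polydisc to the compact dual of the period domain.

**Lemma 4.3.** *The frames $e^{x\cdot N}\xi$ define an extension of $\mathcal V$ to a $C^\infty$ bundle $\mathcal H$ on $Y$. In these frames, $Q$ and the $N_j$ are constant, and $\nabla=d+\sum N_j\,dx_j$.*

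*For every $\mu>0$ there is a smooth $Q$-orthogonal splitting $\mathcal H=\mathcal H^+\oplus\mathcal H^-$ such that:*

*(a) $\pm Q$ is positive definite on $\mathcal H^\pm$, and $[\mathcal H^+]-[\mathcal H^-]=E$ in topological $K$-theory;*

*(b) $|N_j|\le\mu$ along $D_j$, in the metric $Q|_{\mathcal H^+}\oplus(-Q)|_{\mathcal H^-}$.*

*Proof.* Choose a Hermitian metric on $\mathcal O(D_j)$, and write the norm of its canonical section as $e^{-2\pi\eta_j}$. In a chart, $y_j-\eta_j$ is smooth across $D$. Choose a smooth function $\beta$ with $0\le\beta(s)\le\max(s,0)$ and with $\beta(s)=s$ for $s\ge1$. For large $R$, put
$$\phi=\exp\Big(-i\sum_j\beta(\eta_j-R)N_j\Big).$$
This is a smooth automorphism of $\mathcal V$ over $Y\setminus D$, because $N_j$ is a well-defined flat endomorphism near $D_j$.

In a chart, the functions $y_j':=y_j-\beta(\eta_j-R)$ are smooth across $D$, and
$$\phi(e^{z\cdot N}\xi)=e^{x\cdot N}e^{iy'\cdot N}\xi.$$
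So $\mathcal H:=\phi(\overline{\mathcal V})$ has the stated frames. The formulas for $Q$ and $\nabla$ follow, since $e^{x\cdot N}$ is real and preserves $S_{\mathbb V}$. In these frames the filtration $\phi F$ equals $e^{iy'\cdot N}\Psi(t)$.

We claim that for large $R$ this filtration is a polarized Hodge structure at every point of $Y$, and that its Hodge norm satisfies (b). The sums of its Hodge components with $p$ even and with $p$ odd are then the required $\mathcal H^+$ and $\mathcal H^-$.

Given a point $t$, write $t_j=|t_j|e^{2\pi ix_j}$ with $0\le x_j\le1$. Put $z'=x+iy'$, and let $t'\notin D$ be the corresponding point. For each $j$, either $t'_j=t_j$, or $|t_j|\le|t_j'|$ and $y'_j=R+O(1)$. Thus, uniformly in $t$,
$$|z'|=O(R),\qquad |t-t'|=O(e^{-2\pi R}).$$
Hence $\Psi(t)=a\Psi(t')$ for a complex automorphism $a$ of $S_{\mathbb V}$ with $a-1=O(e^{-2\pi R})$. It follows that
$$e^{z'\cdot N}\Psi(t)=a'F(z'),\qquad a'=e^{z'\cdot N}a\,e^{-z'\cdot N}.$$

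The operators $e^{\pm z'\cdot N}$ have size $R^{O(1)}$. The point $z'$ is at Poincaré distance $O(\log R)$ from a base point, so the Hodge norm of $F(z')$ is within a factor $R^{O(1)}$ of a fixed norm. Therefore $a'-1\to0$ uniformly in the Hodge norm of $F(z')$ as $R\to\infty$.

The period domain is open in its compact dual and homogeneous under the real group. So for large $R$, the filtration $a'F(z')$ lies in the period domain, and its Hodge norm is within a factor $2$ of that of $F(z')$. Applying the real automorphism $e^{-x\cdot N}$, which commutes with the $N_j$, proves the first half of the claim.

If $t\in D_j$, then $y_j'=R+O(1)$, so $z'$ and $z'+e_j$ are at distance $O(1/R)$. Thus $e^{N_j}$ has norm $1+O(1/R)$ at $F(z')$. In a suitable orthonormal basis it is triangular with diagonal entries $1$, so its other entries tend to $0$. Hence $|N_j|\to0$ uniformly, which gives (b). ∎

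### 4.3. The signature operator

*Proof of Proposition 4.2 for $L_*^H$.* Let $Z$ be a slice of $Y$ transverse to the strata of $D$. It is a closed oriented manifold of dimension $2m$. The fiber product $\widetilde Z=Z\times_Y\widetilde Y$ is a slice of $\widetilde Y$ on which $G$ acts. Let $\widetilde D\subset\widetilde Z$ be the preimage of $D$, and let $Z^\circ\subset Z$ be the preimage of $Y\setminus D$.

Fix a $G$-invariant Riemannian metric on $\widetilde Z$, and let $\rho$ be the distance to $\widetilde D$. By transversality, the $\zeta_j$ are part of local coordinate systems on $\widetilde Z$. Fix a finite cover by such charts, each a product of discs in the $\zeta_j$ with a ball, and each relatively compact in a larger chart. Below, $c$ denotes constants independent of $\mu$, while constants $C$ may depend on $\mu$.

Take a splitting as in Lemma 4.3, and a smooth connection $\nabla^0$ on $\mathcal H$ preserving $Q$ and $\mathcal H^\pm$. Pull these back to $\widetilde Z$. Let $\gamma$ be the unitary involution equal to $\pm i^{p(p-1)+m}*$ on $\mathcal H^\pm$-valued $p$-forms. For forms of degree $m$,
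$$(a,\gamma b)_{L^2}=i^{m^2}\int_{\widetilde Z}Q(a\wedge b).\tag{5}$$
Since $\nabla$ preserves $Q$, Stokes' theorem shows that the formal adjoint of $d_\nabla$ is $d_\nabla^*=-\gamma d_\nabla\gamma$. The same holds for $\nabla^0$. Hence the operators
$$P=d_\nabla+d_\nabla^*,\qquad P_0=d_{\nabla^0}+d_{\nabla^0}^*$$
anticommute with $\gamma$. The operator $P$ is defined away from $\widetilde D$. The operator $P_0$ is the signature operator of the closed manifold $\widetilde Z$, twisted by $\mathcal H^+-\mathcal H^-$.

From now on we consider only $\mathcal H$-valued forms $u$ with $g^*u=\omega(g)u$ for all $g\in G$. Among these, let $\mathsf L^2$ and $\mathsf W^{1,2}$ be the $L^2$ and first Sobolev spaces. Let $\mathsf C$ consist of the smooth forms supported away from $\widetilde D$. Then $(\mathsf C,d_\nabla)$ computes $H_c^*(Z^\circ;\mathbb V_{\mathbb C}\otimes\mathbb L)$, which is $IH^*(Z;\mathbb V_{\mathbb C}\otimes\mathbb L)$ by (4).

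**Step 1: $P$ and $P_0$ have the same index.** In a chart, expand a smooth form $u$ in the coordinate differentials, using $d\zeta_j$ and $d\bar\zeta_j$, and in a unitary frame of $\mathcal H$ pulled back from $Y$. The rotation $g_j:\zeta_j\mapsto i\zeta_j$ multiplies each basis element by $1$ or $\pm i$, whereas it multiplies $u$ by $-1$. So every coefficient $\varphi$ of $u$ has mean zero on the circles $|\zeta_j|=\mathrm{const}$. This is the reason for taking $d=4$.

Wirtinger's inequality on these circles gives $\int|\varphi/\zeta_j|^2\le\int|d\varphi|^2$ in the Euclidean metric of the chart. Summing over the charts and using the Weitzenböck formula, we obtain the Hardy inequality
$$\|u/\rho\|\le c\|\nabla^0u\|+C\|u\|\le c\|P_0u\|+C\|u\|,\qquad u\in\mathsf W^{1,2}.\tag{6}$$

By Lemma 4.3, $|N_j|\le\mu+C|\zeta_j|$. Also $|dx_j|\le c/|\zeta_j|$. Hence $|\nabla-\nabla^0|\le c\mu/\rho+C$, and (6) gives
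$$\|(P-P_0)u\|\le c\mu\|P_0u\|+C\|u\|.$$

Fix $\mu$ with $c\mu<1$. By the Kato–Rellich theorem, the operators $P_0+s(P-P_0)$, for $0\le s\le1$, are self-adjoint on $\mathsf L^2$ with domain $\mathsf W^{1,2}$. This domain embeds compactly in $\mathsf L^2$. So they form a continuous family of Fredholm operators $\mathsf W^{1,2}\to\mathsf L^2$, all anticommuting with $\gamma$. Homotopy invariance of the index yields
$$\mathrm{tr}(\gamma\mid\ker P)=\mathrm{tr}(\gamma\mid\ker P_0).\tag{7}$$

**Step 2: the index of $P$ is $\sigma(Z;\mathbb V\otimes\mathbb L)$.** First, $\mathsf C$ is dense in $\mathsf W^{1,2}$. To see this, multiply $u$ by a cutoff function of $\rho$ that vanishes for $\rho\le s$ and equals $1$ for $\rho\ge2s$. Its derivative is $O(1/\rho)$, so by (6) and dominated convergence the product tends to $u$ as $s\to0$. Then smooth the product.

Write $d=d_\nabla$. By (6), both $d$ and $d^*$ are bounded maps $\mathsf W^{1,2}\to\mathsf L^2$. Since $d^2=0$ on $\mathsf C$, their images are orthogonal. So $\ker P=\ker d\cap\ker d^*$ is graded by degree, and there is an orthogonal decomposition
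$$\mathsf L^2=\ker P\oplus d\,\mathsf W^{1,2}\oplus d^*\mathsf W^{1,2}.$$

Let $\mathsf A$ be the complex of those $u\in\mathsf L^2$ whose distributional differential on $\widetilde Z\setminus\widetilde D$ lies in $\mathsf L^2$. By density, $(du,u')=(u,d^*u')$ for $u\in\mathsf A$ and $u'\in\mathsf W^{1,2}$. Thus closed forms in $\mathsf A$ are orthogonal to $d^*\mathsf W^{1,2}$, and exact ones are also orthogonal to $\ker P$. It follows that $H^*(\mathsf A)\cong\ker P$. Since $\gamma\, d\,\mathsf W^{1,2}=d^*\mathsf W^{1,2}$, the form (5) descends to $H^m(\mathsf A)$.

Next, the inclusion $\mathsf C\subset\mathsf A$ is a quasi-isomorphism. Both are the global sections of complexes of fine sheaves on $Z$, so it suffices to compare stalks. On $Z^\circ$ this is the Poincaré lemma.

At a point where $\zeta_1=0$, the stalk of the first complex is zero, and we must show that the stalk of the second is acyclic. Let $r_\theta$ be the rotation of $\zeta_1$ by the angle $\theta$, and let $\iota$ be contraction with its generating vector field. In the frame $e^{x\cdot N}\xi$, put
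$$h=\int_0^{\pi/2}e^{2\theta N_1/\pi}\,r_\theta^*\,\iota\;d\theta .$$
This operator is bounded on $L^2$ and commutes with the $g_j$. Cartan's formula gives $d\iota+\iota d=\partial_\theta+\frac2\pi N_1$, where $\partial_\theta$ is the Lie derivative. Therefore
$$dh+hd=e^{N_1}g_1^*-1=-(e^{N_1}+1).$$
The right side is an automorphism of the complex, so the stalk is acyclic.

Finally, $\gamma$ exchanges the degrees $p$ and $2m-p$, so only degree $m$ contributes to its trace on $\ker P$. On $\mathsf C$, the form (5) is $|G|$ times the intersection form of $Z^\circ$. Hence
$$\mathrm{tr}(\gamma\mid\ker P)=\sigma(Z;\mathbb V\otimes\mathbb L).\tag{8}$$

**Step 3: the index of $P_0$.** An element $g\in G$ acts trivially on the fibers of $\mathcal H^\pm$ over its fixed set. The $G$-signature theorem with coefficients [AS, §§3 and 6] therefore computes the trace of $g$ on the index of the full twisted signature operator as
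$$\int_{\widetilde Z^g}ch_{(2)}(E)\cup\mathcal L_g,\qquad \mathcal L_g=L^*(T\widetilde Z^g)\prod_k\coth\big(\nu_k+i\theta_k/2\big).$$
Here the $\nu_k$ are the Chern roots of the normal bundle, and the $e^{i\theta_k}$ are the corresponding eigenvalues of $g$.

The manifold $\widetilde Z^g$ is the slice of $\widetilde Y^g$ induced by $Z$. Its normal bundle and its stable tangent bundle are pulled back from $\widetilde Y^g$, and hence so is $\mathcal L_g$. Projecting to the character $\omega$ and using (7) and (8), we get
$$\sigma(Z;\mathbb V\otimes\mathbb L)=\langle\alpha_Z,ch_{(2)}(E)\cap\lambda\rangle,\qquad \lambda=\frac1{|G|}\sum_{g\in G}\omega(g)\,\kappa_*\big(\mathcal L_g\cap[\widetilde Y^g]\big).$$
The class $\lambda\in H_*(Y)\otimes\mathbb C$ depends on neither $Z$ nor $\mathbb V$. By (3),
$$L_*^H\big(IC^H_Y(\mathbb V\otimes\mathbb L)\big)=(-1)^n\,ch_{(2)}(E)\cap\lambda.$$
Taking $\mathbb V=\mathbb Q$ identifies $(-1)^n\lambda$ with $L^H_*(IC^H_Y(\mathbb L))$, and the proposition follows. ∎

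## 5. Proof of the main theorem

*Proof of Theorem 1.2.* We argue by induction on the dimension $n$ of the support, for all compact varieties at once. The case $n=0$ is Example 2.3. By (S1), (T1) and Lemma 2.1, it suffices to show that $\delta_X(\mathbb V)=0$ when $X$ is irreducible of dimension $n$ and $\mathbb V$ is a variation on a smooth dense open set $U$.

Shrinking $U$ if necessary, Chow's lemma and resolution of singularities give a smooth projective model of $X$ in which $U$ is the complement of a simple normal crossing divisor. Apply Lemma 4.1 to this model, with $d$ divisible by the orders of all eigenvalues of the local monodromies. A component of the cover is a smooth projective variety $Y$ with a map $\pi:Y\to X$ of finite degree $e>0$. It carries a simple normal crossing divisor $D$ such that $g:=\pi|_{Y\setminus D}$ is étale with image in $U$, and $g^*\mathbb V$ has unipotent local monodromy. Now apply Lemma 4.1 to $(Y,D)$ with $d=4$, enlarging $D$, to obtain $\mathbb L$.

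Let $M=IC_Y^H(g^*\mathbb V\otimes\mathbb L)$, and let $M^\circ$ be its restriction to $Y\setminus D$. By (4),
$$\pi_*M=g_!M^\circ=g_*M^\circ.$$
Since $g$ is étale, $g_!$ is right exact and $g_*$ is left exact for the perverse $t$-structure. So $\pi_*M$ is a single mixed Hodge module.

If $A$ is a perverse sheaf on $X$ with support of dimension less than $n$, there are no nonzero maps in either direction between $g^*A$ and a shifted local system on $Y\setminus D$. By adjunction, $\pi_*M$ has no subobject or quotient with such a support. It is therefore the intermediate extension of its restriction to a dense open set over which $g$ is finite, that is,
$$\pi_*M=IC_X^H(\mathbb V\otimes g_*\mathbb L).$$
The pairings on the two sides agree, because they agree on that open set.

By Lemma 2.1 and (T1), we thus have $\pi_*\Delta(M)=\delta_X(\mathbb V\otimes g_*\mathbb L)$. Propositions 3.3 and 4.2 now give
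$$e\cdot\delta_X(\mathbb V)=\pi_*\,\delta_Y(g^*\mathbb V\otimes\mathbb L)=\pi_*\big(ch_{(2)}(E)\cap\delta_Y(\mathbb L)\big).$$
Proposition 3.3 on $Y$, applied to the trivial cover of degree one, gives $\delta_Y(\mathbb L)=\delta_Y(\mathbb Q)$. This vanishes by Example 2.3. Hence $\delta_X(\mathbb V)=0$, which proves Theorem 1.2 and with it Theorem 1.1. ∎
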